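# Counterfactual Robustness under Log-Concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a welfare counterfactual in a discrete choice model can depend on the distribution of payoff shocks once baseline shares and their slopes are held fixed. We require only that shares be log-concave in utilities, as they are in logit, nested logit, probit, and every additive model with log-concave shocks. For any number of alternatives and policy changes of any size, the surplus function lies between the minimum and the maximum of finitely many explicit models, one for each ordering of the alternatives. This yields welfare bounds for static, matching, and dynamic models that are sharp among quasilinear demand systems. The bounds are the values of two convex programs that involve no integration over shocks. Their relative width is controlled by proportional changes in choice frequencies, uniformly in the number of alternatives, types, and states, and in the discount factor. We also cover heavy-tailed shocks, the value of many new goods, and data on two regimes in place of slopes.

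## 1 Introduction

Structural counterfactuals are usually computed under a distribution of payoff shocks chosen for convenience. Christensen and Connault (2023) showed how to bound a counterfactual as that distribution ranges over a divergence neighborhood of the researcher's specification. In their matching and dynamic applications, even small neighborhoods produced wide bounds. This leaves two questions. Which features of the distribution drive the answer? And once those features are matched to the data, how much can the rest matter?

We answer both questions for the welfare effects of taxes, subsidies, and other additive changes in payoffs. We hold fixed the baseline shares and their derivatives with respect to utilities, and we require shares to be log-concave. The resulting class is nonparametric and is not confined to a neighborhood of any specification. It allows arbitrary correlation across alternatives.

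Our main result is that this class has explicit envelopes (Theorem 2.1). Each ordering of the alternatives defines a model that splits the choice problem into orthogonal one-good problems with exponential demand. Every surplus function in the class lies between the minimum and the maximum of these ordered models, and the relevant ordering is found in cubic time. The envelopes carry over to equilibrium. In matching and dynamic models, sharp bounds on welfare are obtained by solving the model twice (Theorem 2.2).

The bounds imply a robustness guarantee that does not deteriorate with the size of the model (Theorem 4.1). The welfare effect of a policy is a mechanical term, which is known, plus a behavioral term. In a matching market where no choice probability moves by more than 20 percent, the upper bound on the behavioral term is at most 1.15 times the lower bound. If probabilities halve or double, the factor is 1.59. Dynamic models add one factor, the largest proportional increase in the frequency of a state. No such guarantee holds over divergence neighborhoods, even when slopes are known (Section 4.3).

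The difficulty lies in having many goods. Log-concavity bounds each share by its exponential extrapolation. Integrating these bounds along a straight line gives an error that can be arbitrarily large relative to the behavioral term when some goods are close substitutes. We integrate along a different path. On it, utilities only rise, and all goods whose utility is rising have the same predicted proportional growth. Along this path the one-good bounds add up without loss.

The results have limits. They require baseline slopes or a second observed regime. Sharpness refers to quasilinear demand systems that may differ across types or states. Within log-concave random utility models, we prove sharpness of both bounds for binary choice, and of the lower bound when slopes are logit. For counterfactuals other than welfare we give only outer bounds. We do not treat games or changes in the law of motion.

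**Related literature.** The closest antecedent is Kang and Vasserman (2025). They bound welfare for a demand curve in a single price under curvature restrictions, and show that exponential and other familiar demands are extremal. Our results for two alternatives rest on the same idea. Our contribution is the multi-product problem and its equilibrium and dynamic versions. Log-concavity of shares in discrete choice goes back to Caplin and Nalebuff (1991), and Anderson and Renault (2003) use curvature to bound surplus in a one-good market.

Bounds without parametric distributional assumptions include those of Norets and Tang (2014), Allen and Rehbeck (2020), Tebaldi, Torgovitsky, and Yang (2023), and Botosaru, Loh, and Muris (2026). The sufficient statistics literature uses local slopes, as we do, but relies on approximations or functional forms for large reforms (Harberger, 1964; Chetty, 2009; Kleven, 2021). We give exact error bounds for the multi-product Harberger triangle.

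For the logit model itself, inequalities like those in Corollary 3.1 are known (Bennett, 1962; Bach, 2010; Sason and Verdú, 2016). The surplus function is also the Kantorovich functional of semi-discrete optimal transport. Kitagawa, Mérigot, and Thibert (2019) and Delalande and Mérigot (2023) estimate its curvature with constants that depend on the geometry, and Ruan (2026) uses log-concavity of cell masses to study stability. The decomposition in Lemma 2.2 is a finite-state relative of Gittins index algorithms (Varaiya, Walrand, and Buyukkoc, 1985) and of the representation of Bank and El Karoui (2004). To our knowledge, the envelopes and their consequences for many goods are new.

**Outline.** Section 2 presents the model and the sharp bounds. Section 3 covers computation and closed forms. Section 4 interprets the bounds, and Section 5 gives two applications. Proofs are in Appendix A.

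## 2 Procedure

### 2.1 Setup

There are $J+1\ge2$ alternatives. Let $\Sigma$ be the simplex of share vectors and $\mathbf 1$ the vector of ones. A *surplus function* is a differentiable convex function $G:\mathbb R^{J+1}\to\mathbb R$ with $G(0)=0$ and $\nabla G(x)\in\Sigma$ for all $x$. Here $x$ is the change in utilities from the baseline, $G(x)$ is the change in surplus, and $q(x)=\nabla G(x)$ is the vector of shares. The conjugate
$$D(q)=\sup_x\{q\cdot x-G(x)\}\ge0$$
is the deadweight loss of inducing shares $q$, and $G(x)=\max_{q\in\Sigma}\{q\cdot x-D(q)\}$.

The leading case is the random utility model
$$G(x)=\mathbb E\Big[\max_j(v_j+x_j+U_j)-\max_j(v_j+U_j)\Big],\tag{1}$$
where the differences $U_j-U_k$ have no atoms. Quasilinear perturbed utility models (Allen and Rehbeck, 2019) are also covered.

A *baseline* is a pair $(p,H)$. The share vector $p\in\Sigma$ is strictly positive. The slope matrix $H$ is symmetric of rank $J$, with $H\mathbf 1=0$ and $H_{jk}\le0$ for $j\ne k$. Let $H^+$ be its pseudo-inverse. The proportional change in share $j$ predicted by the slopes is
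$$u_j(x)=(Hx)_j/p_j .$$

An *economy* has finitely many groups $s$. Each has its own alternatives, a baseline $(p_s,H_s)$, and a baseline mass $n_s^0>0$. An allocation is an array $\mu=(\mu_{sj})\ge0$, with masses $n_s=\sum_j\mu_{sj}$ and shares $q_s=\mu_s/n_s$. The baseline allocation is $\mu^0=(n_s^0p_s)_s$. Feasible allocations form a bounded set $\mathcal P=\{\mu\ge0:C\mu=C\mu^0\}$ for a known matrix $C$.

A policy adds $\Delta_{sj}$ to the payoff of alternative $j$ in group $s$. Given a profile $G=(G_s)$, the counterfactual allocation and the welfare effect are the maximizer and the value of
$$\kappa(G)=\max_{\mu\in\mathcal P}\Big\{\Delta\cdot\mu-\sum_sn_sD_s(q_s)\Big\},\tag{2}$$
where groups with $n_s=0$ contribute zero. Let $C_s$ collect the columns of $C$ for group $s$. For the surplus functions we consider, duality gives (see the proof of Theorem 2.2)
$$\kappa(G)=\min_W\big\{W\cdot C\mu^0:\ G_s(\Delta_s-C_s'W)\le0\text{ for all }s\big\}.\tag{3}$$
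The *behavioral term* is $R(G)=\kappa(G)-\Delta\cdot\mu^0\ge0$.

**Example 2.1 (Consumer surplus).** With one group of mass one, $\kappa(G)=G(\Delta)$. □

**Example 2.2 (Matching).** In the transferable utility model of Choo and Siow (2006), groups are the types on both sides of the market. Alternatives are partner types and remaining single. The constraints fix the mass of each type and require the two sides to choose equal numbers of each kind of match. Measure utilities from their baseline equilibrium values. By the social surplus formula of Galichon and Salanié (2022), (2) is the change in total surplus caused by $\Delta$, after transfers adjust. □

**Example 2.3 (Dynamic discrete choice).** In the model of Rust (1987), groups are states. Let $\beta\in(0,1)$ be the discount factor, and let row $j$ of $M_s$ be the distribution of the next state after action $j$. Define $G_s$ by (1), with $v$ the baseline choice-specific values. Then $H_s$ is the response of choice probabilities to a transitory payoff shift. The change in the value function solves
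$$W_s=G_s(\Delta_s+\beta M_sW).\tag{4}$$
Fix a positive initial distribution $\nu$. Let $\mu$ be discounted state-action frequencies, and let $C\mu=\nu$ be the flow equations. Then $C_s'W=W_s\mathbf 1-\beta M_sW$. The Bellman operator is a monotone contraction, so (3) is solved by the fixed point of (4) and $\kappa(G)=\nu\cdot W$. Baseline payoffs need not be known. □

### 2.2 Curvature Restrictions

We index the restriction on curvature by a function $\phi$.

**Assumption Φ.** The function $\phi:[0,\infty)\to\mathbb R$ is continuous, and twice continuously differentiable on $(0,\infty)$. It satisfies $\phi(1)=\phi'(1)=0$ and $\phi''(1)=1$. Its second derivative is positive and nonincreasing, and $\phi'$ maps $(0,\infty)$ onto $\mathbb R$.

We maintain this assumption throughout. Let $e=(\phi')^{-1}$, which is positive, increasing, and convex. Let
$$\psi(t)=\int_0^t(e(r)-1)\,dr=\max_{z\ge0}\{t(z-1)-\phi(z)\}.$$
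The *log-concave case* is $\phi(z)=z\log z-z+1$, for which $e(t)=\exp(t)$ and $\psi(t)=\exp(t)-1-t$.

**Definition 2.1.** A surplus function is *admissible* for $(p,H)$ if
$$q_j(x)\le p_j\,e(u_j(x))\qquad\text{for all }x\text{ and }j.\tag{5}$$

Because shares sum to one, (5) implies that $q(0)=p$ and that $H$ is the Jacobian of $q$ at zero.

**Lemma 2.1.** *Let $G$ be given by (1), with $p=q(0)>0$. Suppose $x\mapsto\phi'(q_j(x)/p_j)$ is concave for each $j$, where $\phi'(0)=-\infty$. Then $q$ has a Jacobian $H$ at zero, $(p,H)$ is a baseline, and $G$ is admissible. In the log-concave case, the concavity hypothesis holds whenever $U$ has a log-concave distribution.*

This covers logit, probit with any covariance matrix, and logit with normal random coefficients on characteristics that the policy leaves fixed. Nested logit shares are log-concave by inspection.

For heavier tails, take $\phi''(z)=z^{-\delta}$ with $\delta\in(1,2)$. Hold $\phi''$ constant beyond the reciprocal of the smallest baseline share, which no share ratio can exceed. The hypothesis is then that $q_j^{1-\delta}$ is convex. By Borell (1975), this holds for multivariate $t$ shocks with $1/(\delta-1)$ degrees of freedom. Thus $\delta$ can serve as a sensitivity parameter.

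### 2.3 Sharp Bounds

For a proper subset $S$ of alternatives, let $z^S$ be the vector that vanishes off $S$ and satisfies $(Hz^S)_j=p_j$ for $j\in S$. It is the subsidy to $S$ that raises every share in $S$ at unit proportional rate.

For an ordering $\sigma=(j_1,\dots,j_{J+1})$ of the alternatives, put $S_i=\{j_1,\dots,j_i\}$, with $S_0=\emptyset$. For $i=1,\dots,J$, define
$$\zeta_i=z^{S_i}-z^{S_{i-1}},\qquad w_i=p\cdot\zeta_i,\qquad \tau_i(x)=\frac{\zeta_i'Hx}{w_i}.$$
We suppress their dependence on $\sigma$. Say that $\sigma$ is *adapted* to $x$ if $\tau_1(x)\ge\dots\ge\tau_J(x)\ge0$.

**Lemma 2.2.** *(i) For every ordering, $\zeta_i\ge0$, $\zeta_i'H\zeta_i=w_i>0$, and $\zeta_i'H\zeta_l=0$ for $i\ne l$. Every $x$ equals $\sum_i\tau_i(x)\zeta_i$ plus a multiple of $\mathbf 1$, and $x'Hx=\sum_iw_i\tau_i(x)^2$.*

*(ii) Every $x$ has an adapted ordering.*

The *ordered model* for $\sigma$ is
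$$D^\sigma(q)=\sum_{i=1}^Jw_i\,\phi\!\left(\frac{\zeta_i\cdot q}{\zeta_i\cdot p}\right),\qquad G^\sigma(x)=\max_{q\in\Sigma}\{q\cdot x-D^\sigma(q)\}.$$
Define also
$$\Psi^\sigma(x)=\sum_iw_i\psi(\tau_i(x)),\qquad q^\sigma(x)=p+\sum_i\big(e(\tau_i(x))-1\big)H\zeta_i.$$
Finally, let $\underline G=\min_\sigma G^\sigma$, $\overline G=\max_\sigma G^\sigma$, and $\underline D=\min_\sigma D^\sigma$.

**Theorem 2.1.** *Fix a baseline $(p,H)$.*

*(i) Every $G^\sigma$ is admissible. In the log-concave case, the set on which all of its shares are positive is convex, and its shares are log-concave there.*

*(ii) Every admissible $G$ satisfies*
$$\underline G(x)\le G(x)\le\overline G(x)\qquad\text{for all }x.$$

*(iii) The functions $\underline G$ and $\underline D$ are convex, and*
$$\underline G(x)=p\cdot x+\Psi^\sigma(x)\quad\text{for }\sigma\text{ adapted to }-x,$$
$$\underline D(q)=D^\sigma(q)\quad\text{for }\sigma\text{ adapted to }H^+(q-p).$$
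*For $\sigma$ adapted to $x$, we have $\overline G(x)\le p\cdot x+\Psi^\sigma(x)$, with equality if $q^\sigma(x)\ge0$.*

By part (i), the bounds in part (ii) are attained at every $x$. The attaining models do more than satisfy (5): their shares are log-concave wherever all goods are in use.

### 2.4 Equilibrium Counterfactuals

Call a profile admissible if each $G_s$ is admissible for $(p_s,H_s)$.

**Theorem 2.2.** *In any economy and for any policy, the largest and smallest values of $\kappa(G)$ over admissible profiles are*
$$\overline\kappa=\max_{\mu\in\mathcal P}\Big\{\Delta\cdot\mu-\sum_sn_s\underline D_s(q_s)\Big\},$$
$$\underline\kappa=\min_W\big\{W\cdot C\mu^0:\ \underline G_s(\Delta_s-C_s'W)\le0\text{ for all }s\big\}.$$
*Both are convex programs, and each value is attained by a profile of ordered models.*

**Remark 2.1.** The bounds remain valid if one also imposes random utility, a common shock distribution across groups, or a parametric form for payoffs. They need not then be sharp.

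## 3 Practical Considerations

### 3.1 Computation

An ordering adapted to $x$ is found from last place to first. Let $j_{J+1}$ minimize $x_j$, and set the residual to $\rho=x-x_{j_{J+1}}\mathbf 1$. For $i=J,\dots,1$, let $S_i$ be the set of alternatives not yet placed, and put
$$\theta_i=\min_{j\in S_i}\rho_j/z_j^{S_i}.$$
Let $j_i$ attain this minimum, and replace $\rho$ by $\rho-\theta_iz^{S_i}$.

Each step deletes one row and one column from the matrix being inverted, so the total cost is $O(J^3)$. By Theorem 2.1(iii), this evaluates $\underline G$ and $\underline D$ with no integration over shocks. In dynamic models one can instead solve (4) with $\underline G_s$ and with $\overline G_s$. By monotonicity, the two fixed points bound the change in value in every state.

**Example 3.1.** Take three alternatives with equal shares, logit slopes $H=\operatorname{diag}(p)-pp'$, and $x=(\tfrac12,0,-\tfrac12)$. The adapted ordering has $w=(\tfrac12,\tfrac32)$ and $\tau=(\tfrac12,\tfrac16)$. In the log-concave case, the sharp bounds on $G(x)$ are $0.0730$ and $0.0964$. The logit value is $0.0817$. □

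### 3.2 Closed-Form Bounds

Let $\omega(t)=\psi(t)/t^2$ and $\chi(z)=\phi(z)/(z-1)^2$, with $\omega(0)=\chi(1)=\frac12$. For $q\in\Sigma$, write
$$\underline r=\min_j q_j/p_j,\qquad \overline r=\max_jq_j/p_j,\qquad \|q-p\|^2=(q-p)'H^+(q-p).$$

Say an economy has *fixed masses* if $n_s=n_s^0$ on $\mathcal P$, as in Examples 2.1 and 2.2. Its *linearized response* $(h_s)$ maximizes
$$\sum_sn_s^0\big(\Delta_s\cdot h_s-\tfrac12h_s'H_s^+h_s\big)$$
subject to $\mathbf 1\cdot h_s=0$ and $\sum_sn_s^0C_sh_s=0$.

**Corollary 3.1.** *(i) Every admissible $G$ satisfies, for all $x$ and all $q\in\Sigma$,*
$$\omega\big(\min_ju_j(x)\big)\,x'Hx\ \le\ G(x)-p\cdot x\ \le\ \omega\big(\max_ju_j(x)\big)\,x'Hx,\tag{6}$$
$$\chi(\overline r)\,\|q-p\|^2\ \le\ D(q)\ \le\ \chi(\underline r)\,\|q-p\|^2.\tag{7}$$

*(ii) With fixed masses, let $E=\sum_sn_s^0\Delta_s\cdot h_s$. Let $\underline u$ and $\overline u$ be the smallest and largest of the ratios $h_{sj}/p_{sj}$. Every admissible profile satisfies*
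$$\omega(\underline u)\,E\le R(G)\le\omega(\overline u)\,E.$$

The Harberger triangle is $E/2$. Suppose the linearized response moves no share by more than 30 percent. In the log-concave case, the behavioral term is then between $0.90$ and $1.11$ times the triangle. This uses only the marginal response to the policy at hand, not the whole slope matrix.

**Remark 3.1.** Other counterfactuals can be bounded through welfare. The value (2) is convex in $\Delta$, and the counterfactual allocation $\mu$ is a subgradient. Hence, for any vector $y$ and any $\varepsilon>0$,
$$y\cdot\mu\le\big(\overline\kappa(\Delta+\varepsilon y)-\underline\kappa(\Delta)\big)/\varepsilon.$$
Replacing $y$ by $-y$ gives a lower bound. We do not claim that these bounds are sharp.

## 4 Interpreting the Bounds

### 4.1 How Much Can the Distribution Matter?

**Theorem 4.1.** *Let $G$ be an admissible profile with counterfactual allocation $\mu$. Let $\underline r_s$ and $\overline r_s$ be the smallest and largest of the ratios $q_{sj}/p_{sj}$ in group $s$, and put*
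$$\lambda=\max_{s:\,n_s>0}\frac{\chi(\underline r_s)}{\chi(\overline r_s)},\qquad N=\max\Big\{1,\max_s\frac{n_s}{n_s^0}\Big\}.$$
*Then every admissible profile $G'$ satisfies*
$$R(G')\ge\frac{R(G)}{\lambda N}.$$
*In particular, with $\lambda$ and $N$ computed from a solution of the program for $\overline\kappa$,*
$$\overline\kappa-\Delta\cdot\mu^0\le\lambda N\,(\underline\kappa-\Delta\cdot\mu^0).$$

With fixed masses, $N=1$. In the log-concave case, $\lambda$ is bounded as follows.

| Range of $q_{sj}/p_{sj}$ | $[0.9,1.1]$ | $[0.8,1.2]$ | $[0.5,2]$ | $[0,2]$ |
|---|---|---|---|---|
| Upper bound on $\lambda$ | 1.07 | 1.15 | 1.59 | 2.59 |

The numbers of alternatives and groups, the closeness of substitutes, and the discount factor do not otherwise enter. The last column allows any number of alternatives to be driven out of use. Taking $G$ to be the researcher's own model gives a lower bound on the behavioral term with no further computation.

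### 4.2 Least Favorable Distributions

**Proposition 4.1.** *Consider the log-concave case.*

*(i) With two alternatives, both ordered models are random utility models with an exponentially distributed utility difference.*

*(ii) Let $H=\operatorname{diag}(p)-pp'$, and let $\xi_j$ be independent standard exponential variables. Then $\underline G$ is the surplus function (1) with $v=0$ and $U_j=-\xi_j/p_j$.*

Part (i) shows that for binary choice, as in Rust (1987), Theorem 2.2 is sharp among log-concave shock distributions that may vary with the state.

The model in part (ii) is a heteroskedastic version of the negative exponential, or exponomial, model (Daganzo, 1979; Alptekinoğlu and Semple, 2016). Among all log-concave distributions that reproduce the shares and slopes of a logit, this one distribution gives the lowest welfare under every policy.

### 4.3 Relation to Divergence Neighborhoods

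Adding slopes to the moment conditions does not produce a similar guarantee over divergence neighborhoods. Consider two alternatives, and let $c=v_1-v_0$. Suppose the benchmark density $f_*$ of $U_0-U_1$ is continuous and positive at $c$. Under a density $f$, a subsidy $t>0$ to alternative 1 has behavioral term
$$R_f(t)=\int_0^t(t-r)f(c+r)\,dr.$$

Fix any $K>0$. Choose a continuous function $\gamma$, with compact support in $[0,\infty)$, such that $\inf\gamma>-f_*(c)$ and
$$\int_0^1(1-r)\gamma(r)\,dr=K-\tfrac12f_*(c),\qquad\int r^k\gamma(r)\,dr=0\quad(k=0,1,2).$$
The last three conditions can be met by a correction of height $O(1/L)$ on $[L,2L]$, with $L$ large.

For small $t$, the function $f_t=f_*+\gamma((\cdot-c)/t)$ is a density. It has the same share, slope, mean, and variance as $f_*$, and its divergence from $f_*$ is $O(t)$. Yet $R_{f_t}(t)/t^2\to K$. So over any fixed divergence neighborhood, the ratio of the upper to the lower bound on the behavioral term diverges as $t\to0$. By (6), the same ratio tends to one under log-concavity.

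## 5 Applications

### 5.1 The Value of a Set of Goods

Let $S$ be a nonempty proper subset of alternatives. The loss from removing it is
$$L_S=-\lim_{t\to\infty}G(-t\mathbf 1_S)=\min\{D(q):q\in\Sigma,\ q_j=0\text{ for }j\in S\}.$$
Put
$$m=p_S'H_{SS}^{-1}p_S,\qquad r=\max_{k\notin S}\big(1-(Hz^S)_k/p_k\big).$$
Thus $r$ is the largest share ratio when $S$ is removed under linear demand.

**Proposition 5.1.** *Every admissible $G$ satisfies $\chi(r)\,m\le L_S\le\phi(0)\,m$.*

In the log-concave case $\phi(0)=1$, and $\chi(r)\to\frac12$ as $r\to1$. So when the remaining goods absorb the diverted demand with small proportional changes, the value of any set of goods is determined up to a factor of about two. For one good, comparable bounds are known (Hausman, 1996; Anderson and Renault, 2003; *What Is a New Model Worth?*, 2026).

The marital college premium of Chiappori, Salanié, and Weiss (2017) is a difference of two such values, with $S$ the set of all spouse types. There $r$ is large when few people remain single, and the interval is correspondingly wide.

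### 5.2 Welfare from Two Observed Regimes

Suppose slopes are unknown, but the allocations before and after the policy are both observed. Convexity alone gives
$$R(G)=\vartheta\,\Delta\cdot(\mu-\mu^0)\quad\text{for some }\vartheta\in[0,1],$$
which is the Laspeyres–Paasche range. Define
$$\vartheta(z)=\frac1{\log z}-\frac1{z-1},\qquad o(z)=\frac{\vartheta(z)}{1-\vartheta(z)}.$$

**Theorem 5.1.** *Suppose each $G_s$ has the form (1) with log-concave shares. Suppose $\mu^0$ and the counterfactual allocation $\mu$ are strictly positive, and $q_s\ne p_s$ for some $s$. Then*
$$\min_s\frac{n_s^0}{n_s}\,o(\overline r_s)\ \le\ \frac{\vartheta}{1-\vartheta}\ \le\ \max_s\frac{n_s^0}{n_s}\,o(\underline r_s),$$
*where $s$ ranges over groups with $q_s\ne p_s$. With fixed masses, this says that $\min_s\vartheta(\overline r_s)\le\vartheta\le\max_s\vartheta(\underline r_s)$.*

With fixed masses, if no share falls below half or rises above twice its baseline, then $0.442\le\vartheta\le0.558$. Log-concavity thus removes more than 88 percent of the Laspeyres–Paasche range, however many prices change at once.

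## 6 Conclusion

Under log-concavity, baseline shares and slopes determine the welfare effect of an additive policy up to bounds that are explicit, sharp among quasilinear demand systems, and insensitive to the size of the model. For policies that change choice frequencies moderately, the rest of the shock distribution has little effect. Two problems remain open: sharp bounds within random utility models for general slope matrices, and sharp bounds on equilibrium choice probabilities.

## A Proofs of Main Results

Throughout, write $\Phi(x)=G(x)-p\cdot x$. This function is unchanged by adding a multiple of $\mathbf 1$ to $x$, and $D(q)=\sup_x\{x\cdot(q-p)-\Phi(x)\}$.

### A.1 Proofs for Section 2

**Proof of Lemma 2.1.** The function $f_j=\phi'(q_j/p_j)$ is concave, vanishes at zero, and is finite near zero. Its directional derivative at zero is therefore concave in the direction. Since $q_j=p_je(f_j)$ and shares sum to one, the $p$-weighted sum of these directional derivatives is zero. Each is thus also convex, hence linear, and so $f_j$ is differentiable at zero (Rockafellar, 1970, Theorem 25.2).

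Let $H$ be the Jacobian of $q$ at zero. Concavity gives $f_j\le u_j$, which is (5). The matrix $H$ is a Hessian and so is symmetric. We have $H\mathbf 1=0$ because only utility differences matter. Also $H_{jk}\le0$ for $j\ne k$, because $q_j$ is nonincreasing in $x_k$.

If $Hx=0$, then (5) gives $q(tx)\le p$, and so $q(tx)=p$ for all $t$. As $t\to\infty$, every alternative with $x_j<\max_kx_k$ loses its whole share. Hence $x$ is constant, and $H$ has rank $J$.

Finally, let $A_j(x)$ be the set of shocks at which $j$ is optimal. It is defined by linear inequalities in $(U,x)$, so
$$A_j(tx+(1-t)y)\supseteq tA_j(x)+(1-t)A_j(y).$$
A log-concave distribution satisfies $\Pr(tA+(1-t)B)\ge\Pr(A)^t\Pr(B)^{1-t}$ for convex sets $A$ and $B$ (Prékopa, 1971; Borell, 1975). Hence $q_j$ is log-concave. ∎

**Proof of Lemma 2.2.** We use the following maximum principle for a proper subset $S$:
$$Hy\ge0\text{ on }S\ \text{ and }\ y\ge0\text{ off }S\quad\Longrightarrow\quad y\ge0.\tag{8}$$
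To prove it, suppose $y$ has a negative minimum at $j$. Then $j\in S$, and $(Hy)_j=\sum_{k\ne j}|H_{jk}|(y_j-y_k)\le0$. Equality must hold, so every $k$ with $H_{jk}\ne0$ also attains the minimum. The rank condition makes the graph of $H$ connected. Thus $y$ is a negative constant, which contradicts $y\ge0$ off $S$.

By (8), $H_{SS}$ is invertible and $z^S\ge0$. On $S$ we have $p_j=(Hz^S)_j\le H_{jj}z_j^S$, so $z_j^S>0$. Off $S$ we have $Hz^S\le0$. In particular, $Hz^S\le p$.

(i) The vector $\zeta_i$ vanishes off $S_i$, is positive at $j_i$, and satisfies $H\zeta_i=0$ on $S_{i-1}$. By (8), $\zeta_i\ge0$, and so $w_i>0$. For $i<l$, the vector $H\zeta_l$ vanishes on the support of $\zeta_i$, which gives orthogonality. Therefore
$$w_i=\zeta_i'Hz^{S_i}=\zeta_i'H\zeta_i.$$
It follows that $\mathbf 1,\zeta_1,\dots,\zeta_J$ form a basis, and the expansions follow.

(ii) In the algorithm of Section 3.1, the residual at the start of step $i$ is nonnegative and supported on $S_i$. Hence $\theta_i\ge0$, and the final residual is zero. So $x=x_{j_{J+1}}\mathbf 1+\sum_i\theta_iz^{S_i}$. This gives $\tau_l(x)=\sum_{i\ge l}\theta_i$, which is nonnegative and nonincreasing in $l$. ∎

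The next lemma is the central step.

**Lemma A.1.** *Let $G$ be admissible and let $\sigma$ be adapted to $x$. Then $\Phi(x)\le\Psi^\sigma(x)$ and $\Phi(-x)\ge\Psi^\sigma(-x)$.*

**Proof.** Write $\tau_i=\tau_i(x)$, and take $x=\sum_i\tau_i\zeta_i$ without loss of generality. For $t\ge0$, define
$$y(t)=\sum_i\min(\tau_i,t)\,\zeta_i,\qquad S(t)=\{j_i:\tau_i>t\}.$$
Then $y(0)=0$ and $y(\tau_1)=x$. Because $\sigma$ is adapted, $S(t)$ is one of the sets $S_i$, and
$$y(t)=\int_0^tz^{S(r)}\,dr.$$
If $j\in S(t)$, then $j\in S(r)$ for all $r\le t$. Hence
$$u_j(y(t))=t\qquad\text{for }j\in S(t).\tag{9}$$

The vector $z^{S(t)}$ is nonnegative and supported on $S(t)$, and $p\cdot z^{S(t)}=\sum_{i:\tau_i>t}w_i$. By (5) and (9), for all but finitely many $t$,
$$\frac d{dt}\Phi(y(t))=z^{S(t)}\cdot\big(q(y(t))-p\big)\le(e(t)-1)\sum_{i:\tau_i>t}w_i,$$
$$\frac d{dt}\Phi(-y(t))=z^{S(t)}\cdot\big(p-q(-y(t))\big)\ge(1-e(-t))\sum_{i:\tau_i>t}w_i.$$
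Integrating gives $\Phi(x)\le\sum_iw_i\psi(\tau_i)$ and $\Phi(-x)\ge\sum_iw_i\psi(-\tau_i)$. ∎

**Proof of Theorem 2.1.** *Step 1: Conjugacy.* For $q\in\Sigma$, let $\eta_i=\zeta_i\cdot(q-p)/w_i$. Then $D^\sigma(q)=\sum_iw_i\phi(1+\eta_i)$ and $x\cdot(q-p)=\sum_iw_i\tau_i(x)\eta_i$. Fenchel's inequality, applied term by term, gives
$$x\cdot(q-p)\le\Psi^\sigma(x)+D^\sigma(q).\tag{10}$$
Equality holds when $1+\eta_i=e(\tau_i(x))$ for all $i$. By Lemma 2.2(i), this condition is equivalent to $q=q^\sigma(x)$. Hence $G^\sigma(x)\le p\cdot x+\Psi^\sigma(x)$, with equality if $q^\sigma(x)\ge0$.

The function $D^\sigma$ is continuous and strictly convex on $\Sigma$, with minimum zero at $p$. So $G^\sigma$ is a surplus function, and its conjugate is $D^\sigma$.

*Step 2: Proof of (i).* Fix $k=j_i$ with $1\le i\le J+1$, and set $\tau_{J+1}=0$. For $l<i$, let $b_l=-(H\zeta_l)_k$. This is nonnegative, because $\zeta_l$ is nonnegative and vanishes at $k$. Let $a=p_k+\sum_{l<i}b_l$.

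If $i\le J$, then $(H\zeta_i)_k=a$ because $(Hz^{S_i})_k=p_k$, and $(H\zeta_l)_k=0$ for $l>i$. Thus, for every $i$ and with $\tau_l=\tau_l(x)$,
$$q_k^\sigma(x)=a\,e(\tau_i)-\sum_{l<i}b_l\,e(\tau_l),\qquad p_ku_k(x)=a\tau_i-\sum_{l<i}b_l\tau_l.\tag{11}$$
The second identity expresses $\tau_i$ as a convex combination of $u_k(x)$ and the $\tau_l$. Jensen's inequality then gives
$$q_k^\sigma(x)\le p_k\,e(u_k(x)).\tag{12}$$

Now let $q=\nabla G^\sigma(x)$, the maximizer in the definition of $G^\sigma(x)$. Each $\zeta_i\cdot q$ is positive. Otherwise, since $\phi'(0)=-\infty$, a small move toward $p$ would raise the objective. Put
$$\hat x=\sum_i\phi'(\zeta_i\cdot q/w_i)\,\zeta_i,$$
which is the gradient of $D^\sigma$ at $q$. By Step 1, $q=q^\sigma(\hat x)$.

The Kuhn–Tucker conditions give a constant $c$ such that $d=\hat x+c\mathbf 1-x$ is nonnegative, with $d_k=0$ whenever $q_k>0$. For such $k$ we have $(Hd)_k\le0$, and so $u_k(\hat x)\le u_k(x)$. Applying (12) at $\hat x$ gives $q_k\le p_ke(u_k(x))$. This inequality is trivial when $q_k=0$. Hence $G^\sigma$ is admissible.

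If $q>0$, then $d=0$ and $q=q^\sigma(x)$. Conversely, if $q^\sigma(x)>0$, then it is the maximizer by Step 1. So the set on which all shares are positive is $\{x:q^\sigma(x)>0\}$. In the log-concave case, (11) reads
$$q_k^\sigma=\exp(\tau_i)\Big(a-\sum_{l<i}b_l\exp(\tau_l-\tau_i)\Big).$$
The term in parentheses is concave in $x$. Hence $q_k^\sigma$ is positive on a convex set and log-concave there.

*Step 3: Proof of (ii).* Let $G$ be admissible. If $\sigma$ is adapted to $-x$, then Lemma A.1 and Step 1 give
$$G(x)\ge p\cdot x+\Psi^\sigma(x)\ge G^\sigma(x).\tag{13}$$
This proves the lower bound. Combined with (10), it also gives
$$D(q)\le\max_\sigma D^\sigma(q)\qquad\text{for }q\in\Sigma.\tag{14}$$

For the upper bound, fix $q\in\Sigma$ and let $\sigma$ be adapted to $H^+(q-p)$. Since $\tau_i(H^+(q-p))=\eta_i$, we have $\eta_1\ge\dots\ge\eta_J\ge0$. So $\sigma$ is also adapted to $\hat x=\sum_i\phi'(1+\eta_i)\zeta_i$. By Lemma A.1 and the equality case of (10),
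$$D(q)\ge\hat x\cdot(q-p)-\Phi(\hat x)\ge\hat x\cdot(q-p)-\Psi^\sigma(\hat x)=D^\sigma(q).\tag{15}$$
Thus $D\ge\underline D$, and $G(x)\le\max_q\{q\cdot x-\underline D(q)\}=\overline G(x)$.

*Step 4: The formulas in (iii).* By Step 2, we may apply (13) and (15) to each ordered model. This gives the formulas for $\underline G$ and $\underline D$. Applying Lemma A.1 to each ordered model gives the upper bound on $\overline G$, and Step 1 gives the case of equality.

*Step 5: Convexity.* For all $x$ we have $q\cdot x-\overline G(x)\le\underline D(q)$. At the point $\hat x$ of (15), the upper bound on $\overline G$ gives the reverse inequality. So $\underline D$ is the conjugate of $\overline G$ on $\Sigma$, and is convex.

For $\underline G$, use the notation of Lemma A.1. We claim that $y(t)$ is the largest vector $y$ satisfying $y\le x$ and $Hy\le tp$. It satisfies both constraints, because $\zeta_i\ge0$ and $Hz^S\le p$. It equals $x$ off $S(t)$, and $Hy(t)=tp$ on $S(t)$. For any other such $y$, applying (8) to $y(t)-y$ proves the claim. Consequently
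$$V_t(x):=\min\{p\cdot d:\ d\ge0,\ H(x-d)\le tp\}=p\cdot(x-y(t))=\sum_iw_i(\tau_i-t)_+.$$
As the value of a linear program with $x$ on its right-hand side, $V_t$ is convex. For $\tau\ge0$ we have $\psi(-\tau)=\int_0^\infty(\tau-t)_+\,e'(-t)\,dt$. Therefore
$$\underline G(-x)=-p\cdot x+\int_0^\infty V_t(x)\,e'(-t)\,dt,$$
which is convex in $x$. ∎

**Proof of Theorem 2.2.** Let $G$ be an admissible profile. By (14), each $D_s$ is finite on the simplex. It is closed and convex, hence continuous there (Rockafellar, 1970, Theorem 10.2). The objective in (2) is therefore continuous and concave on the nonnegative orthant, and the maximum is attained.

The constraints are affine and hold at the interior point $\mu^0$, so a Lagrange multiplier exists (Rockafellar, 1970, Theorem 28.2). For any $W$, the supremum of the Lagrangian over $\mu\ge0$ is
$$W\cdot C\mu^0+\sum_s\sup_{n_s\ge0}n_s\,G_s(\Delta_s-C_s'W).$$
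This proves (3), with the minimum attained.

Since $D_s\ge\underline D_s$, formula (2) gives $\kappa(G)\le\overline\kappa$. Since $G_s\ge\underline G_s$, formula (3) gives $\kappa(G)\ge\underline\kappa$.

Each $\underline D_s$ is a minimum over finitely many orderings, chosen separately for each group. So $\overline\kappa$ is the largest value of (2) over profiles of ordered models. Likewise, the feasible set defining $\underline\kappa$ is the union of the feasible sets in (3) over such profiles. So $\underline\kappa$ is the smallest of their values. These profiles are admissible by Theorem 2.1(i), and convexity follows from Theorem 2.1(iii). ∎

### A.2 Proofs for Section 3

**Proof of Corollary 3.1.** Taylor's formula gives
$$\omega(t)=\int_0^1(1-r)\,e'(rt)\,dr,\qquad\chi(z)=\int_0^1(1-r)\,\phi''(1+r(z-1))\,dr.$$
So $\omega$ is nondecreasing and $\chi$ is nonincreasing.

(i) Since $\zeta_i\ge0$, each $\tau_i(x)$ is a weighted average of the $u_j(x)$. Now $\Psi^\sigma(x)=\sum_iw_i\tau_i^2\,\omega(\tau_i)$ and $\sum_iw_i\tau_i^2=x'Hx$. So (6) follows from Lemma A.1.

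Similarly, each $1+\eta_i$ is a weighted average of the ratios $q_j/p_j$. We have $D^\sigma(q)=\sum_iw_i\eta_i^2\,\chi(1+\eta_i)$ and $\sum_iw_i\eta_i^2=\|q-p\|^2$. So (7) follows from (14) and (15).

(ii) Let $x_s=H_s^+h_s$. The first-order condition for $h$ states that
$$\sum_sn_s^0\,k_s\cdot(\Delta_s-x_s)=0$$
for every $(k_s)$ satisfying its constraints. Taking $k=h$ gives $E=\sum_sn_s^0x_s'H_sx_s$. Taking $k_s=q_s-p_s$ for $\mu\in\mathcal P$, and using (6), gives
$$R(G)\le\sum_sn_s^0\Phi_s(x_s)\le\omega(\overline u)E.$$

The lower bound is trivial if $h=0$. Otherwise $\underline u<0$. Put $z=e(\underline u)$ and $\theta=(z-1)/\underline u$. The shares $p_s+\theta h_s$ are feasible, and all share ratios are at least $z$. By (7),
$$R(G)\ge\theta E-\theta^2\chi(z)E=\frac{\underline u(z-1)-\phi(z)}{\underline u^2}\,E=\omega(\underline u)E.\qquad∎$$

### A.3 Proofs for Section 4

**Proof of Theorem 4.1.** Put $\theta=1/(\lambda N)\le1$ and $\mu'=(1-\theta)\mu^0+\theta\mu\in\mathcal P$. The masses of $\mu'$ satisfy $n_s'\ge n_s/N$, and its shares satisfy
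$$q_s'-p_s=\theta\,\frac{n_s}{n_s'}\,(q_s-p_s).$$
Thus $q_s'$ lies on the segment from $p_s$ to $q_s$, and it equals $p_s$ if $n_s=0$. Apply the upper bound in (7) to $D_s'$ and the lower bound to $D_s$:
$$n_s'D_s'(q_s')\le\theta^2\frac{n_s^2}{n_s'}\,\chi(\underline r_s)\,\|q_s-p_s\|^2\le\theta^2\lambda N\,n_sD_s(q_s)=\theta\,n_sD_s(q_s).$$
Evaluating (2) for $G'$ at $\mu'$ gives $R(G')\ge\theta R(G)$. For the last claim, take $G$ and $G'$ to be the ordered profiles that attain $\overline\kappa$ and $\underline\kappa$. ∎

**Proof of Proposition 4.1.** (i) If $\sigma=(j,k)$, then $D^\sigma(q)=(p_j^2/H_{jj})\,\phi(q_j/p_j)$. Maximizing gives
$$q_j(x)=\min\{1,\ p_j\exp(H_{jj}(x_j-x_k)/p_j)\}.$$
As a function of $x_j-x_k$, this is the distribution function of a constant minus an exponential variable.

(ii) The shocks have a log-concave distribution, so Lemma 2.1 applies. Suppose $x_j=\min_kx_k$. Conditioning on $\xi_j$ gives
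$$q_j(x)=\mathbb E\exp\Big(-\sum_{k\ne j}p_k\big(x_k-x_j+\xi_j/p_j\big)\Big)=p_j\exp(x_j-p\cdot x).$$
The set of such $x$ is a cone with nonempty interior. So the baseline is $(p,H)$ with the stated $H$, and (5) holds with equality for every $j$ that minimizes $x_j$.

For this $H$, we have $z^S=\mathbf 1_S/(1-\sum_{j\in S}p_j)$. In the proof of Lemma A.1, the alternatives in $S(t)$ therefore have the smallest coordinates of $-y(t)$. So the second differential inequality there is an equality. By Theorem 2.1(iii), $G=\underline G$. ∎

### A.4 Proofs for Section 5

**Proof of Proposition 5.1.** Write $z=z^S$, so that $m=p\cdot z=z'Hz$. The vector $q=p-Hz$ lies in $\Sigma$, vanishes on $S$, and satisfies $\|q-p\|^2=m$. By (7), $L_S\le\chi(0)m=\phi(0)m$.

For the lower bound, note that $r>1$. Let $q\in\Sigma$ vanish on $S$, and let $t\ge0$. Take $x=-tz/(r-1)$, so that $\max_ju_j(x)=t$. By (6),
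$$D(q)\ge x\cdot(q-p)-\Phi(x)\ge m\,\frac{t(r-1)-\psi(t)}{(r-1)^2}.$$
At $t=\phi'(r)$, the right side equals $\chi(r)m$. ∎

**Proof of Theorem 5.1.** *Step 1: One group.* Let $q=\nabla G(x)>0$ with $q\ne p$. Put $h=q-p$, $p_t=p+th$, and $g(t)=D(p_t)$ for $t\in[0,1]$.

By (14), $D$ is finite on $\Sigma$. It therefore has a subgradient at $p_t$, so $p_t=\nabla G(x_t)$ for some $x_t$. Lemma 2.1 applies at every point where all shares are positive. Differentiable concave functions are continuously differentiable, so the shares are $C^1$ there, with Jacobian of rank $J$. By the inverse function theorem, $g$ is $C^2$ and $g''(t)=h'H_t^+h>0$, where $H_t$ is the Jacobian at $x_t$.

We have $g(0)=g'(0)=0$ and $g'(1)=x\cdot h$. Hence
$$\Phi(x)=\int_0^1t\,g''(t)\,dt,\qquad D(q)=\int_0^1(1-t)\,g''(t)\,dt.\tag{16}$$

Let $\ell(t)=1+t(\underline r-1)$. For $t<t'$, the smallest ratio of a coordinate of $p_{t'}$ to the corresponding coordinate of $p_t$ is $\ell(t')/\ell(t)$. Apply the upper bound in (7) with $x_t$ as the baseline:
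$$\int_t^{t'}(t'-r)\,g''(r)\,dr\le(t'-t)^2g''(t)\,\chi\!\Big(\frac{\ell(t')}{\ell(t)}\Big)=g''(t)\,\ell(t)\int_t^{t'}\frac{t'-r}{\ell(r)}\,dr.$$
Thus the continuous function $f=g''\ell$ has a weighted average over $[t,t']$ that is at most $f(t)$.

This forces $f$ to be nonincreasing. Indeed, suppose $f(t)<f(t')$ for some $t<t'$, and let $t_0$ be the last minimizer of $f$ on $[t,t']$. Then $f>f(t_0)$ on $(t_0,t']$, which contradicts the inequality on $[t_0,t']$. In the same way, the lower bound in (7) shows that $g''(t)\,(1+t(\overline r-1))$ is nondecreasing.

The probability density on $[0,1]$ proportional to $1/(1+t(z-1))$ has mean $\vartheta(z)$. By the two monotone likelihood ratios just established, the density proportional to $g''$ has mean in $[\vartheta(\overline r),\vartheta(\underline r)]$. By (16),
$$o(\overline r)\le\frac{\Phi(x)}{D(q)}\le o(\underline r).\tag{17}$$

*Step 2: The economy.* Let $W$ solve (3), and put $x_s=\Delta_s-C_s'W$. Since $n_s>0$, complementary slackness gives $G_s(x_s)=0$ and $\nabla G_s(x_s)=q_s$. Therefore
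$$R(G)=W\cdot C\mu^0-\Delta\cdot\mu^0=-\sum_sn_s^0\,p_s\cdot x_s=\sum_sn_s^0\,\Phi_s(x_s).$$
By (2), we also have
$$\Delta\cdot(\mu-\mu^0)-R(G)=\sum_sn_sD_s(q_s).$$
The ratio of these two sums is $\vartheta/(1-\vartheta)$. Groups with $q_s=p_s$ contribute zero to both sums. Applying (17) to the remaining groups completes the proof. ∎

## References

Allen, R. and J. Rehbeck (2019). Identification with additively separable heterogeneity. *Econometrica* 87, 1021–1054.

Allen, R. and J. Rehbeck (2020). Counterfactual and welfare analysis with an approximate model. arXiv:2009.03379.

Alptekinoğlu, A. and J. H. Semple (2016). The exponomial choice model: A new alternative for assortment and price optimization. *Operations Research* 64, 79–93.

Anderson, S. P. and R. Renault (2003). Efficiency and surplus bounds in Cournot competition. *Journal of Economic Theory* 113, 253–264.

Bach, F. (2010). Self-concordant analysis for logistic regression. *Electronic Journal of Statistics* 4, 384–414.

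Bank, P. and N. El Karoui (2004). A stochastic representation theorem with applications to optimization and obstacle problems. *Annals of Probability* 32, 1030–1067.

Bennett, G. (1962). Probability inequalities for the sum of independent random variables. *Journal of the American Statistical Association* 57, 33–45.

Borell, C. (1975). Convex set functions in $d$-space. *Periodica Mathematica Hungarica* 6, 111–136.

Botosaru, I., I. Loh, and C. Muris (2026). An adversarial approach for models with a linear-in-measures representation: Identification, computation, and inference. arXiv:2609.32076.

Caplin, A. and B. Nalebuff (1991). Aggregation and imperfect competition: On the existence of equilibrium. *Econometrica* 59, 25–59.

Chetty, R. (2009). Sufficient statistics for welfare analysis: A bridge between structural and reduced-form methods. *Annual Review of Economics* 1, 451–488.

Chiappori, P.-A., B. Salanié, and Y. Weiss (2017). Partner choice, investment in children, and the marital college premium. *American Economic Review* 107, 2109–2167.

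Choo, E. and A. Siow (2006). Who marries whom and why. *Journal of Political Economy* 114, 175–201.

Christensen, T. and B. Connault (2023). Counterfactual sensitivity and robustness. *Econometrica* 91, 263–298.

Daganzo, C. (1979). *Multinomial Probit*. Academic Press.

Delalande, A. and Q. Mérigot (2023). Quantitative stability of optimal transport maps under variations of the target measure. *Duke Mathematical Journal* 172, 3321–3357.

Galichon, A. and B. Salanié (2022). Cupid's invisible hand: Social surplus and identification in matching models. *Review of Economic Studies* 89, 2600–2629.

Harberger, A. C. (1964). The measurement of waste. *American Economic Review* 54(3), 58–76.

Hausman, J. A. (1996). Valuation of new goods under perfect and imperfect competition. In *The Economics of New Goods*. University of Chicago Press.

Kang, Z. Y. and S. Vasserman (2025). Robustness measures for welfare analysis. *American Economic Review* 115, 2449–2487.

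Kitagawa, J., Q. Mérigot, and B. Thibert (2019). Convergence of a Newton algorithm for semi-discrete optimal transport. *Journal of the European Mathematical Society* 21, 2603–2651.

Kleven, H. J. (2021). Sufficient statistics revisited. *Annual Review of Economics* 13, 515–538.

Norets, A. and X. Tang (2014). Semiparametric inference in dynamic binary choice models. *Review of Economic Studies* 81, 1229–1262.

Prékopa, A. (1971). Logarithmic concave measures with application to stochastic programming. *Acta Scientiarum Mathematicarum* 32, 301–316.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Ruan, Y. (2026). Sharp potential and Brenier map $W_2$-stability for log-concave sources. arXiv:2610.39272.

Rust, J. (1987). Optimal replacement of GMC bus engines: An empirical model of Harold Zurcher. *Econometrica* 55, 999–1033.

Sason, I. and S. Verdú (2016). $f$-divergence inequalities. *IEEE Transactions on Information Theory* 62, 5973–6006.

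Tebaldi, P., A. Torgovitsky, and H. Yang (2023). Nonparametric estimates of demand in the California health insurance exchange. *Econometrica* 91, 107–146.

Varaiya, P., J. Walrand, and C. Buyukkoc (1985). Extensions of the multiarmed bandit problem: The discounted case. *IEEE Transactions on Automatic Control* 30, 426–439.

*What Is a New Model Worth? Testing the Valuation of New Goods in the Market for Language-Model Inference* (2026). arXiv:2612.22049.
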